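\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\br}{\mathrm{br}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\mathbb{H}_\mathbb{C}}
\newcommand{\tG}{\widetilde{\Gamma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hfill$\Box$\medbreak}

\title[Neat subgroups of minimal index]{On neat subgroups of minimal index in complex hyperbolic lattice triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deraux found by computer search that sixteen complex hyperbolic lattice triangle groups have a neat subgroup whose index equals the obvious lower bound. We give a proof that can be checked by hand. In twelve cases the subgroup comes from reducing matrices modulo one or two primes, and the main tools for excluding torsion are Minkowski's argument and Hilbert reciprocity. We also give a short construction of a tower of neat ball quotients with one cusp.
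\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct by hand torsion-free subgroups of the smallest possible index in sixteen lattices of $PU(2,1)$. The lattices are among the triangle groups of Mostow~\cite{mostow-pacific} and of Deraux, Parker and Paupert~\cite{dpp}.

As in the introduction of~\cite{deraux}, we call a lattice \emph{neat} if it has no torsion and all its parabolic elements have unipotent representatives. Let $\Gamma$ be a lattice, let $\chi$ be the orbifold Euler characteristic of $\Gamma\backslash\CH^2$, and let $L$ be the least common multiple of the orders of its finite subgroups. Finite subgroups act freely on the cosets of a torsion-free subgroup, so the index of the latter is divisible by $L$. Moreover a compact smooth ball quotient has $c_1^2=3c_2$, so $3$ divides $c_2$ by Noether's formula. The index is therefore divisible by the \emph{obvious lower bound}\footnote{Formula~(1) of~\cite{deraux} has $3\chi$ in place of $L\chi$. The discussion and the tables there show that $L\chi$ is meant.}
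$$
L^{opt}=\begin{cases}3L&\text{if $\Gamma$ is cocompact and $L\chi\notin3\Z$,}\\ L&\text{otherwise.}\end{cases}
$$
The analogous bound is always attained for Fuchsian groups~\cite{eek}, but not for Kleinian groups~\cite{jones-reid}. We give a new proof of the main theorem of~\cite{deraux}.

\begin{thm}[Deraux]\label{thm:main}
Each lattice in Table~\ref{tab:index} has a neat subgroup of index $L^{opt}$, and $L^{opt}$ is the number $n$ listed there. In particular, $n$ is the minimal index of a torsion-free subgroup.
\end{thm}

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|c|c||c|c|c|c|c|}
\hline
$\Gamma$&$n$&$\chi$&C?&$|W|$&$\Gamma$&$n$&$\chi$&C?&$|W|$\\
\hline
$\Gamma(3,1/6)$&72&$1/72$&NC&1&$\Sc(10,\sigma_{10})$&300&$13/100$&C&1\\
$\Gamma(6,1/3)$&18&$1/18$&NC&1&$\Gamma(3,1/3)$&864&$1/288$&C&1\\
$\Tc(3,{\bf S}_2)$&360&$2/15$&C&72&$\Gamma(4,5/12)$&864&$1/72$&C&96\\
$\Sc(3,\sigma_5)$&360&$49/180$&NC&72&$\Gamma(4,1/12)$&864&$13/288$&C&1\\
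$\Tc(3,{\bf E}_2)$&72&$1/4$&NC&72&$\Sc(4,\sigma_1)$&96&$7/16$&NC&96\\
$\Gamma(5,1/10)$&600&$13/200$&C&1&$\Gamma(4,1/4)$&96&$1/32$&NC&96\\
$\Tc(5,{\bf H}_2)$&600&$73/100$&C&600&$\Tc(4,{\bf E}_2)$&96&$17/32$&NC&96\\
$\Sc(5,\sigma_{10})$&600&$1/8$&C&600&$\Gamma(10,0)$&150&$1/10$&C&25\\
\hline
\end{tabular}
\smallskip
\caption{The sixteen lattices. The values of $\chi$ and cocompactness (C/NC) are from~\cite{dpp}. The finite subgroup $W$ is given in section~\ref{sec:lower}.}\label{tab:index}
\end{table}

The proof in~\cite{deraux} extracts a presentation, the isotropy groups and the cusp groups from a fundamental domain for each lattice. It then uses Magma to search for finite quotients, and to test their subgroups against all isotropy and cusp groups.

We work instead with the generating matrices. A subgroup defined by congruences has an evident upper bound on its index, and it can only fail to be neat through elements of one prime order. The main point is that such an element would force all three of its eigenvectors to have square norms of the same sign, which is impossible in signature $(2,1)$. For eleven lattices, congruence arguments need no presentation and no list of isotropy groups or cusps.

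We take as known that the groups are lattices with the listed Euler characteristics. For three of the other five we use the Deligne--Mostow theorem. For the last two we quote from~\cite{dpp} the finite isotropy groups of $\Sc(3,\sigma_5)$, and the presentation and stabilizers of $\Sc(4,\sigma_1)$. The paper~\cite{dpp}, on which~\cite{deraux} also rests, is computer-assisted, but nothing beyond it uses a computer here. No result of~\cite{deraux} is assumed, although its tables suggested which quotients to look for.

Some cases are older than~\cite{deraux}. The groups $\Gamma(3,1/6)$ and $\Gamma(6,1/3)$ contain the lattice of Hirzebruch's surface~\cite{hirzebruch}. The subgroup we use in $\Gamma(3,1/3)$, and its description by congruences, are due to Cartwright and Steger~\cite{cs}; see~\cite[\S1]{cky}, where torsion is excluded using Magma. For $\Gamma(10,0)$ we use one of the $(\Z/5)^2$-covers of the quintic del Pezzo surface studied by Ishida~\cite{ishida} and Bauer and Catanese~\cite{bc}.

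We also reprove the answer given in~\cite{deraux} to a question of Stover~\cite{stover}.

\begin{thm}[Deraux]\label{thm:tower}
The group $\Gamma(6,0)$ has neat subgroups $H_1\supset H_2\supset\cdots$, with $H_m$ of index $72\cdot25^{m-1}$, such that each $H_m\backslash\CH^2$ has exactly one cusp.
\end{thm}

One-cusped ball quotients were constructed without a computer by Deraux and Stover~\cite{ds}, by uniformizing the complement of an elliptic curve in a product-quotient surface. Here $H_1$ is obtained from the equalizer of two homomorphisms to $S_4$. Passing from $H_1$ to a tower by abelian covers is Stover's idea, see~\cite{deraux}.

\section{Background on the lattices}

\subsection{Generating matrices}\label{sec:matrices}

Write $\omega=e^{2\pi i/3}$, $\varphi=(1+\sqrt5)/2$ and $\zeta=e^{2\pi i/p}$. A triangle group is specified by $p$ and a triple $(\rho,\sigma,\tau)$, see~\cite[\S3]{dpp}. For the groups $\Tc(p,{\bf T})$ the triples are
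$$
{\bf S}_2=(1+\omega\varphi,1,1),\quad {\bf E}_2=(\sqrt2,-\bar\omega,\sqrt2),\quad {\bf H}_2=(-1-e^{-2\pi i/5},e^{4\pi i/5},e^{4\pi i/5}).
$$
For $\Sc(p,\tau)$ one takes $\rho=\sigma=\tau$. We need $\sigma_1=-1+i\sqrt2$, $\sigma_5=e^{-\pi i/9}(\omega+\varphi)$ and $\sigma_{10}=\varphi$. The Mostow group $\Gamma(p,t)$ is $\Sc(p,\tau)$ with $\tau=e^{\pi i(3/2+1/(3p)-t/3)}$.

Put $w=\rho\sigma\tau$, and choose $x,y,z$ of moduli $|\rho|,|\sigma|,|\tau|$ with $xyz=\zeta w$. After rescaling the basis $e_1,e_2,e_3$, the Hermitian form $h$ and the generating reflections of~\cite{dpp} are given, up to scalars, by
$$
C=\begin{pmatrix}\zeta-1&x&-\zeta\bar z\\-\zeta\bar x&\zeta-1&y\\ z&-\zeta\bar y&\zeta-1\end{pmatrix},\qquad
h(v,e_j)=\frac{(Cv)_j}{\zeta-1},\qquad R_jv=v+(Cv)_je_j.
$$
For $\Sc(p,\tau)$ we take $y=x$, and there is one more generator $J:e_1\mapsto e_2\mapsto e_3\mapsto(x/z)e_1$. Expanding the determinant gives
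$$
\det C=\zeta(\zeta-1)\delta,\qquad \delta=|x|^2+|y|^2+|z|^2-|\zeta-1|^2+\frac{w-\zeta\bar w}{\zeta-1},
$$
and $\det h=-\delta/|\zeta-1|^2$. Our choices are in Table~\ref{tab:matrices}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\Gamma$&$(x,y,z)$&$\delta$&$K$\\
\hline
$\Gamma(3,1/6)$&$(1,1,\bar\omega)$&$1$&$\Q(\omega)$\\
$\Gamma(6,1/3)$&$(1,1,\omega)$&$3$&\\
\hline
$\Tc(3,{\bf S}_2)$&$(1+\omega\varphi,1,\omega)$&$\varphi$&$\Q(\omega,\varphi)$\\
$\Sc(3,\sigma_5)$&$(\omega+\varphi)\cdot(1,1,-\bar\omega)$&$\varphi^2$&\\
$\Tc(3,{\bf E}_2)$&$(\omega+\varphi,-1,\bar\omega+\varphi)$&$2$&\\
\hline
$\Gamma(5,1/10)$&$(1,1,-1)$&$2\varphi$&$\Q(e^{2\pi i/5})$\\
$\Tc(5,{\bf H}_2)$&$(\varphi,1,\zeta^2)$&$3\varphi$&\\
$\Sc(5,\sigma_{10})$&$(\varphi,\varphi,\zeta\varphi)$&$\sqrt5$&\\
$\Sc(10,\sigma_{10})$&$(\varphi,\varphi,\zeta\varphi)$&$2\varphi$&\\
\hline
$\Gamma(3,1/3)$&$(1,1,i\omega)$&$1/\sqrt3$&$\Q(i,\omega)$\\
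$\Gamma(4,5/12)$&$(1,1,-i\bar\omega)$&$(1+\sqrt3)/2$&\\
$\Gamma(4,1/12)$&$(1,1,i\omega)$&$(3+\sqrt3)/2$&\\
\hline
\end{tabular}
\smallskip
\caption{Integral matrices for twelve of the lattices.}\label{tab:matrices}
\end{table}

Let $F$ be the maximal real subfield of $K$, let $\Oc$ be the ring of integers of $K$, and let $\Lambda=\Oc^3$. The generators lie in the unitary group $U(\Lambda)$. The dual of a module $M\subset K^3$ is $M^\#=\{v:h(v,M)\subset\Oc\}$, so $\Lambda^\#=(\zeta-1)C^{-1}\Lambda$. The formula for $R_j$ gives
\begin{equation}\label{eq:dual}
(g-1)\Lambda^\#\subset(\zeta-1)\Lambda\qquad\text{for all }g\in\langle R_1,R_2,R_3\rangle.
\end{equation}

Except for $\Sc(3,\sigma_5)$ and $\Tc(3,{\bf E}_2)$, the groups in Table~\ref{tab:matrices} satisfy
\begin{equation}\label{eq:definite}
\text{$F=\Q$, or $h$ is definite at the second real place of $F$.}
\end{equation}
Indeed, the principal minors $1$, $1-|y|^2/|\zeta-1|^2$ and $-\delta/|\zeta-1|^2$ are positive there.

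\subsection{The lower bound}\label{sec:lower}

\begin{lem}
For each lattice in Table~\ref{tab:index}, $n$ divides $L^{opt}$.
\end{lem}

\begin{pf}
Since $\chi$ is an alternating sum of reciprocals of orders of isotropy groups, $L\chi$ is an integer. So $L^{opt}$ is divisible by the denominator of $\chi$, and by that of $\chi/3$ in the cocompact case. In each row, $n$ is the least common multiple of this denominator and $|W|$. It remains to find finite subgroups $W$ of the listed orders.

We use the Shephard--Todd groups~\cite{st}. If $p=3$ and $|\rho|^2=2$, then $\langle R_1,R_2\rangle$ is $G_5$, of order $72$. If $p=4$ or $5$ and $|\sigma|=1$, then $\langle R_2,R_3\rangle$ is $G_8$ or $G_{16}$, of order $96$ or $600$. In $\Sc(5,\sigma_{10})$ the pair $R_1,R_3^{-1}R_2R_3$ has parameter $|\sigma\tau-\bar\rho|=\varphi^2-\varphi=1$, so it generates $G_{16}$. For $\Sc(4,\sigma_1)$ and $\Gamma(10,0)$, see sections~\ref{sec:s1} and~\ref{sec:ten}.
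\end{pf}

To prove Theorem~\ref{thm:main}, it is now enough to find neat subgroups of index \emph{at most} $n$.

\section{Methods for proving neatness}\label{sec:methods}

Let $\Gamma$ be a group in Table~\ref{tab:matrices}. For a prime $q$, call $g\in U(\Lambda)$ \emph{$q$-bad} if the ratios of its eigenvalues are $q$-th roots of unity, not all equal to $1$. In a lattice, elliptic elements and rotational parts of parabolic elements have finite order. Taking powers, we see that a subgroup of finite index in $\Gamma$ with no bad element is neat. Part~(1) of the next lemma is Minkowski's classical argument.

\begin{lem}\label{lem:bad}
Let $g$ be $q$-bad.
\begin{enumerate}
\item If $g$ is a multiple of a unipotent matrix modulo a prime ideal, that ideal divides $q$.
\item If $q=3$ and $\det g=1$, the eigenvalues of $g$ are $1,\omega,\bar\omega$.
\item If $q=5$, $\det g=1$ and $K=\Q(e^{2\pi i/5})$, the eigenvalues are fifth roots of unity.
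\end{enumerate}
\end{lem}

\begin{pf}
(1) If $\xi$ is a primitive $q$-th root of unity, then $1-\xi$ divides $q$.

(2) A repeated eigenvalue would lie in $K$ and have cube $\omega^{\pm1}$, which is impossible as $[K:\Q]\le4$. So the eigenvalues are $\xi,\xi\omega,\xi\bar\omega$, with $\xi^3=1$.

(3) Their common fifth power is $\mathrm{tr}(g^5)/3\in K$. It has cube $1$, and $\omega\notin K$.
\end{pf}

Put $\ell=5$ if $K=\Q(e^{2\pi i/5})$, and $\ell=3$ otherwise. Let $\lambda$ be a primitive $\ell$-th root of unity. Then $\varpi=1-\lambda$ generates the only prime of $K$ above $\ell$. The extension $K/F$ is unramified at all other finite primes, and it is ramified at $\varpi$ unless $K=\Q(i,\omega)$. We use the usual description of local norms from $K$ to $F$. At an unramified prime all units are norms, and at an inert prime norms have even valuation. At the ramified prime, a unit is a norm exactly when its residue is a square.

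In the rest of this section, $g\in U(\Lambda)$ has eigenvalues $1,\lambda,\bar\lambda$. Its eigenvectors $v_0,v_+,v_-\in K^3$ are orthogonal, and we set
$$
\nu_\pm=h(v_0,v_0)/h(v_\pm,v_\pm)\in F^*.
$$
These two numbers are well defined up to norms from $K$.

\begin{lem}\label{lem:sign}
\begin{enumerate}
\item At a prime of $F$ not dividing $\ell$, the module $\Lambda$ has a basis of eigenvectors of $g$. If the prime is also coprime to $\det C$, then $\nu_\pm$ are local norms.
\item If~\eqref{eq:definite} holds, then one of $\nu_\pm$ fails to be a local norm at an odd number of finite primes.
\end{enumerate}
\end{lem}

\begin{pf}
(1) The differences of the eigenvalues are local units, so the projections to the eigenlines preserve $\Lambda$. If $\det C$ is a unit, then $(\zeta-1)h$ is unimodular. The three basis vectors then have square norms of equal valuation, and $\nu_\pm$ are units.

(2) Since $h$ has signature $(2,1)$, one of $\nu_\pm$ is negative. It is positive at the other real place, if there is one. Now apply Hilbert reciprocity.
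\end{pf}

It remains to compute $\nu_\pm$ at $\varpi$. From now on, $M$ denotes a free module of rank three in $K^3$ over the localization of $\Oc$ at $\varpi$. In statements involving $M$, we localize $\Oc$ and $\Lambda$ as well.

\begin{lem}\label{lem:ratio}
Suppose that $\varpi M\subset M^\#\subset M$ and $(g-1)M\subset M^\#$.
\begin{enumerate}
\item If $(g-1)M\subset\varpi M$, then $M$ has a basis of eigenvectors of $g$.
\item If $h(u,u)$ is a unit for some $u\in(g-1)M$, then the eigenvectors can be chosen so that $\nu_\pm\equiv-2\pmod\varpi$.
\end{enumerate}
\end{lem}

\begin{pf}
(1) The endomorphism $(g-1)/\varpi$ of $M$ has eigenvalues $0,-1,\bar\lambda$, which are distinct modulo $\varpi$.

(2) Write $u=(g-1)v$ with $v\in M$, and decompose $v=v_0+v_++v_-$. The vectors $(g-\lambda)v$ and $(g-\bar\lambda)v$ lie in $u+\varpi\Oc v$, and $h(u,v)$ and $\varpi h(v,v)$ are integral. Hence both
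\begin{align*}
h\big((g-\lambda)v,(g-\bar\lambda)v\big)&=(1-\lambda)^2\,h(v_0,v_0),\\
h\big((g-1)v,(g-\bar\lambda)v\big)&=(\lambda-1)(\bar\lambda-\lambda)\,h(v_+,v_+)
\end{align*}
are congruent to the unit $h(u,u)$. Dividing gives $\nu_+\equiv-(1+\bar\lambda)\equiv-2$. For $\nu_-$, exchange $\lambda$ and $\bar\lambda$.
\end{pf}

When $K/F$ is ramified at $\varpi$, we call $M$ \emph{symplectic} if $\varpi M\subset M^\#\subset M$ and $M/M^\#$ has dimension two over $\Oc/\varpi$. For $v\in M$, the valuation of $h(v,v)\in F$ is even and at least $-1$, so $h(v,v)$ is integral. Thus $\varpi h$ induces a non-degenerate alternating form on $M/M^\#$, and $U(M)$ acts on this plane through $SL_2(\Oc/\varpi)$.

\begin{cor}\label{cor:symp}
If $g$ preserves a symplectic module $M$ and acts trivially on $M/M^\#$, then $(g-1)M\not\subset\varpi M$, and we may take $\nu_\pm\equiv-2\pmod\varpi$.
\end{cor}

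\begin{pf}
If $M$ had an orthogonal basis, the alternating form would vanish. So Lemma~\ref{lem:ratio}(1) gives $u\in(g-1)M$ outside $\varpi M$. The form induced by $h$ on the line $M^\#/\varpi M$ is non-degenerate, so $h(u,u)$ is a unit and Lemma~\ref{lem:ratio}(2) applies.
\end{pf}

\section{Subgroups obtained by reduction modulo primes}\label{sec:congruence}

In sections~\ref{sec:three} and~\ref{sec:five} we choose a group $\tG\subset U(\Lambda)$ of lifts of elements of $\Gamma$ that preserves a symplectic module $M$, and we put
$$
N=\{g\in\tG:\ \det g=1,\ g\text{ acts trivially on }M/M^\#\}.
$$
An element of $N$ has two, and hence three, eigenvalues congruent to $1$ modulo $\varpi$. By Lemma~\ref{lem:bad}, every bad element of $N$ is $\ell$-bad.

\subsection{Reduction modulo $\sqrt{-3}$}\label{sec:three}

Consider the first four groups of Table~\ref{tab:matrices}. Let $\tG$ consist of the lifts whose determinant is a cube root of unity. It maps onto $\Gamma$, and it is generated by the scalar $\omega$ and the given generators taken with suitable signs. If $p=3$, then $\det C$ has valuation $1$ at $\varpi$, so $M=\Lambda$ is symplectic. For $\Gamma(6,1/3)$, $\zeta-1$ is a unit, all entries of $C$ are congruent to $1$, and $\det C$ has valuation $2$. Its elementary divisors are thus $1,\varpi,\varpi$, and $M=\Lambda^\#$ is symplectic.

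To get $[\tG:N]\le n$, we show that the image of $\tG$ in $SL_2(\Oc/\varpi)$ has order at most $n/3$.
\begin{itemize}
\item For $\Gamma(3,1/6)$, the whole group $SL_2(\F_3)$ has order $24$.
\item For $\Gamma(6,1/3)$, the $R_j$ act trivially on $\Lambda^\#/\Lambda$ by~\eqref{eq:dual}. The image lies in the group generated by $-1$ and $J$, of order at most $6$.
\item For $\Tc(3,{\bf S}_2)$ and $\Sc(3,\sigma_5)$, replace $(\zeta,z)$ by $(\bar\omega,\omega z)$ in section~\ref{sec:matrices}. This changes neither $w$ nor the matrices modulo $\varpi$, but it gives $\delta=0$. Since $|y|^2$ is $1$ or $2$, the new form is positive semidefinite of rank two at both real places. The new generators therefore act on $\Lambda$ modulo the radical as a finite group. This action reduces modulo $\varpi$ to the action of the old generators on $\Lambda/\Lambda^\#$. So the image of $\tG$ in $PSL_2(\F_9)\cong A_6$ is a quotient of a finite subgroup of $PGL_2(\C)$. It is then a proper subgroup, of order at most $60$, and the image in $SL_2(\F_9)$ has order at most $120$.
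\end{itemize}

Suppose $g\in N$ is bad. Its eigenvalues are $1,\omega,\bar\omega$. Since $-2$ is a square modulo $3$, Corollary~\ref{cor:symp} and Lemma~\ref{lem:sign}(1) show that $\nu_\pm$ are norms at all finite primes. This contradicts Lemma~\ref{lem:sign}(2), and settles $\Gamma(3,1/6)$, $\Gamma(6,1/3)$ and $\Tc(3,{\bf S}_2)$.

For $\Sc(3,\sigma_5)$, condition~\eqref{eq:definite} fails, and we use the finite isotropy groups from the appendix of~\cite{dpp} (they are also displayed in~\cite[\S4.2]{deraux}). The element $P=R_1J$ has order $30$, and $P^5$ is a complex reflection. Every finite subgroup is conjugate into $\langle J\rangle$, into $\langle P\rangle$, into $\langle R\rangle\times\langle P^5\rangle$ for a conjugate $R$ of $R_1$, or into a reflection group $G_5$ or $G_{20}$. As $N$ is normal, we may assume that $g$ projects to one of these groups.

The first is excluded because $\det J=-\omega$ is not the cube of a scalar in $K$. For the next two, use the homomorphism $\Gamma=\tG/\langle\omega\rangle\to SL_2(\F_9)$. It is non-trivial on $R$, and also on $P^6$ by Lemma~\ref{lem:bad}(1). As $SL_2(\F_9)$ has no element of order $15$, it kills $P^{10}$. So $g$ would project to $P^{\pm10}$, which has a repeated eigenvalue. Finally, the image of $N$ meets $G_5$ or $G_{20}$ in a normal $3$-subgroup. This subgroup is central, since the quotients by the centers are $A_4$ and $A_5$, and central elements again have a repeated eigenvalue. Thus $N$ has no bad element.

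\subsection{Reduction modulo the prime above $5$}\label{sec:five}

Consider the four groups with $K=\Q(e^{2\pi i/5})$. When normalized to have determinant $1$, the element $R_1J$ has characteristic polynomial $X^3-\tau X^2+\bar\tau X-1$. Its projective order is thus $5$ for $\tau=\sigma_{10}$, and $10$ in $\Gamma(5,1/10)$. Since $(R_1J)^3=R_1R_2R_3$ in $\Gamma$, all four groups are generated by the $R_j$.

For $p=5$ take $\tG=\langle R_1,R_2,R_3\rangle$. For $\Gamma(5,1/10)$ and $\Tc(5,{\bf H}_2)$, $\det C$ has valuation $1$ and $M=\Lambda$ is symplectic. For $\Sc(5,\sigma_{10})$, the upper left $2\times2$ minor of $C$ is a unit at $\varpi$ and $\det C$ has valuation $3$. So $\Lambda=V\perp\Oc e$, where $V=\Oc e_1+\Oc e_2$ has dual $\varpi V$ and $h(e,e)$ has valuation $2$. We take the symplectic module
$$
M=\Lambda+\varpi\Lambda^\#=V\perp\Oc\varpi^{-1}e.
$$
In these three cases $[\tG:N]\le5\,|SL_2(\F_5)|=600$.

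For $\Sc(10,\sigma_{10})$ the form $h$ is unimodular at $\varpi$. The determinants of the $-R_j$ are fifth roots of unity, and reducing these matrices gives a homomorphism $\Gamma\to SO_3(\F_5)\cong S_5$. Its image lies in $A_5$, because the generators $J$ and $R_1J$ have odd order. Let $\tG\subset\langle-R_1,-R_2,-R_3\rangle$ be the preimage of a subgroup of order $5$ in $A_5$. It has index at most $12$, and fixes a non-zero isotropic vector $v$ modulo $\varpi$. Then $\varpi^2$ divides $h(v,v)$, so $M=\Lambda+\Oc\varpi^{-1}v$ is symplectic, with $M^\#=\{u\in\Lambda:h(u,v)\in\varpi\Oc\}$. The group $\tG$ preserves $M$ and acts trivially on $M/\Lambda$, so its image in $SL_2(\F_5)$ has order at most $5$. Hence the image of $N$ has index at most $12\cdot5\cdot5=300$ in $\Gamma$.

Suppose $g\in N$ is bad. Its eigenvalues are fifth roots of unity with product $1$. If one of them is $1$, they are therefore $1,\lambda,\bar\lambda$ for a primitive fifth root $\lambda$.

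First let $\delta=d\varphi$ with $d=2$ or $3$. The prime $d$ is inert in $K$, and locally at $d$ we have $\Lambda^\#/\Lambda\cong\Oc/d$. By~\eqref{eq:dual}, $g$ acts trivially on this quotient (for $p=10$ the signs are harmless, since $d=2$). The fifth roots of unity are distinct modulo $d$, so $1$ is an eigenvalue. In the basis of Lemma~\ref{lem:sign}(1), $v_0$ must then be the vector whose square norm has valuation $1$, and the other two square norms are units. So $\nu_\pm$ are not norms at $d$. By Corollary~\ref{cor:symp} they are not norms at $\varpi$, since $-2$ is not a square modulo $5$. They are norms at all other finite primes, contradicting Lemma~\ref{lem:sign}(2).

For $\Sc(5,\sigma_{10})$, we have $(g-1)V\subset M^\#\cap\Lambda=\varpi M$, and $(g-1)\varpi^{-1}e\in\varpi^2\Lambda$ by~\eqref{eq:dual}. So $(g-1)/\varpi$ preserves $M$ and is singular modulo $\varpi$. Some eigenvalue of $g$ is then congruent to $1$ modulo $\varpi^2$, hence equal to $1$. Now $(g-1)M\subset\varpi M$ contradicts Corollary~\ref{cor:symp}.

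\subsection{The groups $\Gamma(3,1/3)$ and $\Gamma(4,5/12)$}

Here $\det C$ is a unit. After multiplying $h$ by $\sqrt3$ or $1+\sqrt3$ respectively, we have $\Lambda=\Lambda^\#$. The determinants of the generators are twelfth roots of unity, and these roots lie in $K$. So the elements of $\Gamma$ that lift to $SU(\Lambda)$ form a subgroup of index at most $3$.

Modulo $\varpi$, these lifts lie in the group $SU_3(\F_9/\F_3)$ of order $6048$. Model the Hermitian space as $\F_{729}$ with the form $\mathrm{Tr}_{\F_{729}/\F_9}(uv^{27})$. The seventh roots of unity and the Frobenius map $u\mapsto u^9$ generate a subgroup of order $21$. Its preimage $N$ projects to a subgroup of index at most $3\cdot288=864$ in $\Gamma$.

Suppose $g\in N$ is $q$-bad. Lemma~\ref{lem:bad}(1), applied to $g^{21}$, shows that $q$ is $3$ or $7$. A primitive seventh root of unity generates a cyclic extension of $K$ of degree $6$, which cannot lie in the splitting field of a cubic. So $q=3$, and $g$ has eigenvalues $1,\omega,\bar\omega$.

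Modulo $\varpi$, either $g$ is trivial, or $g^{\pm1}$ is conjugate to the Frobenius map. In the second case the image of $g-1$ is a plane, so it contains a non-isotropic vector. In either case, Lemma~\ref{lem:ratio} with $M=\Lambda$ lets us take $\nu_\pm$ to be units at $\varpi$. As $K/F$ is unramified there, $\nu_\pm$ are norms at all finite primes, contradicting Lemma~\ref{lem:sign}(2).

\subsection{Reduction modulo two primes}

For the two remaining groups in Table~\ref{tab:matrices}, we find a subgroup whose elements are multiples of unipotent matrices modulo a prime above $2$ and modulo a prime above $3$. Such a subgroup is neat by Lemma~\ref{lem:bad}(1).

\smallskip\noindent\emph{The group $\Tc(3,{\bf E}_2)$.} The $R_j$ have order $3$, and $R_2R_3R_2=R_3R_2R_3$ because $|y|=1$. So the commutator subgroup $D$ of $\langle R_1,R_2,R_3\rangle$ has index at most $9$.

Reduce modulo a prime dividing $x=\bar z$. It lies above $2$, since $x\bar x=2$. The plane spanned by $e_2,e_3$ becomes invariant, and $R_1$ acts trivially on it. The lower right $2\times 2$ minor of $C$ is $-2\omega\equiv0$, so $R_2$ and $R_3$ fix a common non-zero vector in this plane. The group is thus triangular, and $D$ is unipotent.

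Modulo $\varpi$ we have $x\equiv z$ and $x^2\equiv-1$. So the vectors $xe_1,e_2,e_3$ of the symplectic plane $\Lambda/\Lambda^\#$ have pairings in $\F_3$, and they span an $\F_3$-plane preserved by the $R_j$. Hence $D$ acts through the commutator subgroup of $SL_2(\F_3)$, of order $8$. The kernel of this action is unipotent modulo $\varpi$, and its total index is at most $9\cdot8=72$.

\smallskip\noindent\emph{The group $\Gamma(4,1/12)$.} Here $\det C$ is $\sqrt3$ times a unit. Modulo $1+i$, identify $e_1,e_2,e_3$ with $(1,1,0)$, $(0,1,1)$, $(\bar\omega,0,1)$ in $\F_4^3$. Then $R_1$ exchanges the first two coordinates, and $J(u_1,u_2,u_3)=(\bar\omega u_3,u_1,u_2)$. So $\Gamma$ maps to the projective monomial group $(\Z/3)^2\rtimes S_3$.

Modulo $\sqrt3$, the form $h$ has a one-dimensional radical. Rescale each matrix by a power of $i$ so that it fixes the radical pointwise. This gives a homomorphism from $\Gamma$ to the group $U_2(\F_9/\F_3)$ of order $96$, whose kernel is unipotent modulo $\sqrt3$. The six non-isotropic lines of the Hermitian plane form three orthogonal pairs, which $\Gamma$ permutes. The vector $e_2$ is neither proportional nor orthogonal to $e_1$, nor to $R_1e_2=e_1+e_2$. So $J$ acts on the pairs as a $3$-cycle and $R_1$ as a transposition.

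The two maps $\Gamma\to S_3$ therefore differ by an automorphism of $S_3$. It follows that the kernel of $\Gamma\to U_2(\F_9/\F_3)$ is diagonal modulo $1+i$. The common kernel of the two reductions has index at most $96\cdot9=864$.

\section{Subgroups obtained from presentations}\label{sec:presentations}

We write $\br_m(a,b)$ for the relation $aba\cdots=bab\cdots$ with $m$ factors on each side. The stabilizer of a cusp $[v]$ has a \emph{rotation character}, the ratio of the eigenvalues on $v^\perp/\C v$ and on $\C v$. Its value on a complex reflection is the multiplier, and its kernel is unipotent. We use two more finite subgroups of $U(2)$, see~\cite{st}:
\begin{align*}
G_8&=\langle s_1,s_2\mid s_1^4,\ \br_3(s_1,s_2)\rangle,&|G_8|&=96,&(s_1s_2)^3&=i,\\
G_{10}&=\langle s,t\mid s^4,\ t^3,\ \br_4(s,t)\rangle,&|G_{10}|&=288,&(st)^2&=-i\omega.
\end{align*}
Here $s_1,s_2,s$ have eigenvalues $1,i$, and $t$ has eigenvalues $1,\omega$.

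\subsection{The group $\Sc(4,\sigma_1)$}\label{sec:s1}

Put $A=R_2R_3R_2^{-1}$, $B=(R_2R_3)R_2(R_2R_3)^{-1}$ and $B'=(R_2R_3)^{-1}R_3(R_2R_3)$, where $R_2=JR_1J^{-1}$ and $R_3=J^{-1}R_1J$. By~\cite[Appendix A.1]{dpp}, the group is
$$
\langle R_1,J\mid R_1^4,\ J^3,\ (R_1J)^8,\ (R_1R_2)^{12},\ \br_6(R_1,R_2),\ \br_4(R_1,A),\ \br_3(R_1,B)\rangle.
$$
It has one cusp, with stabilizer $\langle R_1,A\rangle$, and each finite subgroup is conjugate into one of
$$
\langle J\rangle,\quad\langle R_1J\rangle,\quad\langle R_1R_2\rangle,\quad\langle R_k,(R_1R_2)^3\rangle\ (k=1,2),\quad\langle R_1,B\rangle,\quad\langle R_1,B'\rangle,
$$
of orders $3,8,12,16,96,96$. See also~\cite{deraux-abelian} for a computer-free description of this orbifold.

Send $R_1\mapsto s_1$ and $J\mapsto is_1s_2$, an element of order $3$ in $G_8$. Then $R_2\mapsto s_2$ and $R_3\mapsto s_3$, where $s_1s_2=s_2s_3=s_3s_1$. Hence $A\mapsto s_1$, $B\mapsto s_3$ and $B'\mapsto s_2$, while $(R_1J)^2\mapsto-i$ and $(R_1R_2)^3\mapsto i$. So all the relations hold, and the listed finite groups have images of orders $3,8,12,16,96,96$. Both generators of the cusp group map to $s_1$, so there the homomorphism has the same kernel as the rotation character. Its kernel is therefore neat, of index $96$.

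\subsection{Deligne--Mostow groups}\label{sec:dm}

Let $\mu_1,\dots,\mu_5\in(0,1)$ have sum $2$, and let $\Sigma$ be the symmetric group on the first one, two or three indices, assumed to have equal weights. Let $\mathcal M$ be the moduli space of five distinct points of $\mathbb P^1$, modulo $\Sigma$. A \emph{twist of type $jk$} in $\pi_1^{orb}(\mathcal M)$ is a half twist along an arc joining the points $j$ and $k$ if $(jk)\in\Sigma$, and a full twist otherwise. Accordingly, put $n_{jk}=2/(1-\mu_j-\mu_k)$ or $n_{jk}=1/(1-\mu_j-\mu_k)$.

\begin{thm}[\cite{dm},~\cite{mostow-ihes}, see also~\cite{thurston}]
Suppose $n_{jk}$ is an integer whenever $\mu_j+\mu_k<1$. Killing the $n_{jk}$-th powers of the corresponding twists gives a lattice $\Gamma_{\mu,\Sigma}\subset PU(2,1)$, in which they are complex reflections with multiplier $e^{2\pi i/n_{jk}}$. The ball quotient is obtained from $\mathcal M$ by allowing collisions of total weight less than $1$. Its cusps correspond to the partitions into two sets of weight $1$, modulo $\Sigma$. The isotropy and cusp groups are the images of the local fundamental groups of $\mathcal M$.
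\end{thm}

In the examples below, every element of prime order is therefore conjugate into one of the following:
\begin{itemize}
\item a \emph{node group} $\Z/n_{jk}\times\Z/n_{lm}$, generated by twists along disjoint arcs;
\item the group generated by the twists at a triple collision;
\item for $\Sigma=S_3$, the group of order $3$ rotating the first three points about the other two.
\end{itemize}
Indeed, the only other symmetry of a configuration exchanges two distinct points while two of the remaining three coincide. There the isotropy group is generated by a square root of a twist. That twist has even order in our examples, so no new element of prime order arises.

The Mostow group $\Gamma(p,t)$ is $\Gamma_{\mu,S_3}$, with $\mu_1=\mu_2=\mu_3=\frac12-\frac1p$ and $\mu_4,\mu_5=\frac14+\frac3{2p}\mp\frac t2$, see~\cite{mostow-ihes}. For $\Sigma=S_3$, the group $\pi_1^{orb}(\mathcal M)$ is the three-strand braid group of $\C^*$ modulo its center (see~\cite{allcock} for the braid groups used here), namely
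\begin{equation}\label{eq:braid}
\langle a,r_1,r_2\mid\br_4(a,r_1),\ \br_3(r_1,r_2),\ \br_2(a,r_2),\ (ar_1r_2)^3\rangle.
\end{equation}
The elements $a,r_1,r_2$ and $a'=(ar_1)^2$ are twists of types $14,12,23$ and $35$, and $ar_1r_2$ is the rotation of order $3$.

\subsection{The group $\Gamma(4,1/4)$}

Here $\mu=(1,1,1,2,3)/4$, so we add $a^4$ and $r_1^4$ to the relations~\eqref{eq:braid}. Then $a\mapsto i$, $r_k\mapsto s_k$ defines a homomorphism onto $G_8$. It is injective on the node group $\langle a,r_2\rangle$, on the triple collision group $\langle r_1,r_2\rangle$ and on $\langle ar_1r_2\rangle$. In the cusp group $\langle a,r_1\rangle$, a word with exponent sums $k,m$ has rotation character $i^{k+m}$ and image $i^ks_1^m$. This image is trivial only if $4$ divides both $k$ and $m$. So the kernel is neat, of index $96$.

\subsection{The group $\Tc(4,{\bf E}_2)$}

By~\cite[Proposition 7.10]{dpp}, this group $\Gamma$ is conjugate to a subgroup of $G=\Gamma_{\mu,S_2}$, with $\mu=(3,3,5,6,7)/12$. Now $\pi_1^{orb}(\mathcal M)$ is the two-strand braid group of the twice punctured plane,
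$$
\langle a,r,c\mid\br_4(a,r),\ \br_4(r,c),\ \br_2(a,c)\rangle.
$$
Define $\psi$, with values in $G_{10}\times\{\pm1\}$, by the first three columns below. The last two follow from $(st)^2=-i\omega$, and the orders show that $\psi$ descends to $G$.
$$
\begin{array}{c|ccccc}
\text{twist}&a&r&c&(arcr)^{-1}&(arc)^{-2}\\
\hline
\text{type}&14&12&23&15&34\\
n_{jk}&4&4&3&6&12\\
\psi&(i,-1)&(s,1)&(t,1)&(\bar\omega t,-1)&(-i\bar\omega,1)
\end{array}
$$
Let $H=\Gamma\cap\psi^{-1}\{(1,1),(s^2,-1)\}$. Since $\Gamma$ is generated by elements of order $4$, $\psi(\Gamma)$ lies in the subgroup of order $192$ defined by $\det^4=1$. So does $(s^2,-1)$, whence $[\Gamma:H]\le96$.

The node groups have types $(12,34)$, $(14,23)$, $(15,23)$, $(15,24)$ and $(15,34)$. The one of type $(15,23)$ is $\langle c,arcr\rangle$, and each of the others has a generator with central image. So the table shows that $\psi$ is injective on all five. It is also injective on the triple collision group $\langle r,c\rangle$. None of these six images contains a conjugate of $(s^2,-1)$: in each of them, either all signs are $+1$, or all first components have scalar cube. Thus $H$ is torsion-free.

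The cusp group of $G$ is $\langle a,r\rangle$. A word with exponent sums $k,m$ has image $(i^ks^m,(-1)^k)$. If $k$ is odd, the first component has an eigenvalue $\pm i$, so the image is never conjugate to $(s^2,-1)$. If the image is trivial, so is the rotation character $i^{k+m}$. Hence $H$ is neat.

\subsection{The group $\Gamma(10,0)$}\label{sec:ten}

All five weights equal $2/5$, and $\Gamma_{\mu,\{1\}}$ has index $6$ in $\Gamma(10,0)$. It has no cusps or triple collisions, and its node groups have order $25$. Its abelianization is generated over $\Z/5$ by the twists $t_{jk}$ with $j<k\le4$, subject only to their sum being zero. The twist $t_{l5}$ is the sum of the three $t_{jk}$ with $j,k\ne l$. Map the group to $\F_5^2$ by
$$
t_{12},t_{13}\mapsto(1,1),\qquad t_{34},t_{24}\mapsto(-1,1),\qquad t_{23}\mapsto(1,3),\qquad t_{14}\mapsto(-1,3).
$$
Each $t_{l5}$ maps to a non-zero multiple of $(1,0)$. So twists of disjoint types have independent images, and the kernel is neat, of index $150$ in $\Gamma(10,0)$.

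This completes the proof of Theorem~\ref{thm:main}.

\section{A tower of ball quotients with one cusp}\label{sec:tower}

We now prove Theorem~\ref{thm:tower}. The group $G=\Gamma(6,0)$ has $\mu=(2,2,2,3,3)/6$, so it is obtained from~\eqref{eq:braid} by killing the sixth powers of $a$, $r_1$ and $a'$. It has no triple collisions, and a single cusp, with stabilizer $P=\langle r_1,r_2\rangle$. Let $\zeta=e^{\pi i/3}$, and let $V_4\subset A_4$ be the Klein group. The first three columns below satisfy the relations of $G$, so they define homomorphisms $\alpha:G\to S_4$, $\beta:G\to A_4$ and $f:G\to\mathrm{Isom}(\C)$.
$$
\begin{array}{c|ccc|c}
&r_1&r_2&a&a'\\
\hline
\alpha&(12)&(23)&(14)(23)&(12)(34)\\
\beta&(123)&(134)&(143)&1\\
f&u\mapsto\zeta u&u\mapsto\zeta u+1&u\mapsto u&u\mapsto\zeta^2u
\end{array}
$$
Let $\theta(g)$ be the linear part of $f(g)$, and put
$$
H=\{g\in G:\ \alpha(g)=\beta(g),\ \theta(g)=1\}.
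$$
The condition $\alpha=\beta$ defines a point stabilizer for the action $\gamma\mapsto\alpha(g)\gamma\beta(g)^{-1}$ on $S_4$, hence a subgroup of index at most $24$. On this subgroup $\theta^3=\mathrm{sgn}\,\alpha$ is trivial. So $[G:H]\le72$.

\begin{lem}
The group $H$ is neat.
\end{lem}

\begin{pf}
Let $g$ have prime order and be conjugate to an element of $H$. Then $\theta(g)=1$, and $\alpha(g)$ and $\beta(g)$ have the same order. Since $\theta(ar_1r_2)\ne1$, we may assume that $g$ lies in one of the node groups $\langle a,r_2\rangle$, $\langle a',r_1\rangle$, $\langle a,a'\rangle$, each isomorphic to $(\Z/6)^2$. Under $\alpha$ these have image $(\Z/2)^2$, and under $\beta$ they have image $\Z/3$. So $\alpha(g)=\beta(g)=1$, and $g$ has order $3$. But $\beta$ modulo $V_4$ and $\theta^2$ together give a homomorphism to $\F_3^2$, whose values on $r_k,a,a'$ are $(1,1),(2,0),(0,2)$. These are pairwise independent, a contradiction.

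On $P$, the character $\theta$ is the rotation character, since they agree on $r_1$ and $r_2$. So the parabolic elements of $H$ are unipotent.
\end{pf}

\begin{lem}
We have $[G:H]=72$ and $G=HP$.
\end{lem}

\begin{pf}
An element $g\in P\cap H$ has total exponent divisible by $6$, so $\beta(g)\in V_4$. Also $\alpha(g)$ fixes the letter $4$, and therefore $\alpha(g)=\beta(g)=1$. Now $(\alpha,\beta)$ maps $P$ onto $S_3\times A_4$, because the $r_k^3$ generate the first factor and the $r_k^2$ generate the second. Hence $[P:P\cap H]\ge72\ge[G:H]$, which gives both claims.
\end{pf}

The cusps of $H\backslash\CH^2$ correspond to the double cosets $H\backslash G/P$, so there is exactly one. The group $T=f(H)$ is a lattice of translations of $\C$, and we set
$$
H_m=H\cap f^{-1}(5^{m-1}T).
$$
This group is neat, of index $72\cdot25^{m-1}$ in $G$. Since $f(P)=f(G)$, the index of $f(P\cap H)$ in $T$ divides $72$. It is prime to $5$, so $H=H_m(P\cap H)$ and $G=H_mP$. Thus each $H_m\backslash\CH^2$ has one cusp, and Theorem~\ref{thm:tower} is proved.

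\end{document}
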